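\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Homomorphisms of virtual planar braid groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virtual twin group $VT_n$ is the planar counterpart of the virtual braid group. Naik, Nanda and Singh classified the homomorphisms $VT_n\to VT_m$ for $n\ge 5$ and $n\ge m\ge 2$ through a long analysis of amalgamated free products. We give a short and self-contained proof of their theorem. The group $VT_n$ acts on integer vectors, and the amalgams are replaced by an averaging argument of Tits for this action. The same argument determines the automorphism group of $VT_4$, a case which they left open.
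\end{abstract}

\maketitle

\section{Introduction}

Doodles are systems of closed curves on a surface in which no three branches pass through one point. They go back to Fenn and Taylor \cite{FennTaylor}. Khovanov \cite{Khovanov} showed that oriented doodles on the sphere arise by closing up elements of the \emph{twin groups}, also known as \emph{planar braid groups}. When the surface is allowed to vary, one needs the \emph{virtual twin groups} $VT_n$ of Bardakov, Singh and Vesnin \cite{BarVesSin}, for which Nanda and Singh \cite{NandaSingh} proved Alexander and Markov theorems.

Artin \cite{Artin} began the study of braid groups through their maps to the symmetric groups $S_n$. Bellingeri and Paris \cite{BellingeriParis} classified the homomorphisms between virtual braid groups and symmetric groups. Naik, Nanda and Singh \cite{NNS} then treated virtual twin groups, and their main result is the following. The maps in the statement are defined in Section \ref{sec-prelim}.

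\begin{thm}
Suppose that $n\ge 5$ and $n\ge m\ge 2$. Every homomorphism $VT_n\to VT_m$ is conjugate to a homomorphism $\phi$ of one of the following types:
\begin{enumerate}
\item $\phi$ has abelian image,
\item $n=m$, and $\phi=\lambda\theta$ or $\phi=\phi_k$ for some $k\in\mathbb{Z}$,
\item $n=m=6$, and $\phi=\lambda\nu\theta$ or $\phi=\lambda\nu\pi$.
\end{enumerate}
\end{thm}

The list in \cite[Theorem 6.2]{NNS} also names $\lambda\pi$ and $\zeta\phi_k$. These maps equal $\phi_0$ and $\phi_{-k}$, so the two statements are the same.

We have $VT_n=KT_n\rtimes S_n$ for a right-angled Coxeter group $KT_n$, and the main difficulty is to show that all splittings of this extension are conjugate. In \cite[Section 5]{NNS}, the transpositions are straightened one at a time, by solving the involution and braid equations in chains of amalgamated products. This takes some twenty auxiliary statements. Here we treat the whole symmetric group at once. A finite subgroup of $VT_n$ fixes the sum of one of its orbits in $\mathbb{Z}^{n(n-1)}$. After conjugation this vector has no negative coordinate, and the stabiliser of such a vector can be read off from its zeros. One positivity lemma justifies this, and it also gives the centralisers needed afterwards. Apart from standard facts about symmetric groups and the infinite dihedral group, everything that we use is proved below.

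The ingredients have the following sources. The plan of restricting a homomorphism to $S_n$ and then locating the image of one more generator in a centraliser is that of \cite{BellingeriParis, NNS}. Our action is the dual of the geometric representation of a Coxeter group, known in combinatorics as the numbers game \cite[Chapter 4]{BjornerBrenti}. The positivity lemma is a right-angled case of a theorem of Tits, and averaging is his method for finite subgroups of Coxeter groups; see \cite[Chapter V, \S 4 and its exercises]{Bourbaki}. The use of descents to find fixed points of diagram automorphisms is also classical; see, for example, \cite{GeckIancu}. One could instead reach Proposition \ref{finite} through the CAT(0) geometry of the Davis complex \cite{Davis}, and Gavazzi and Martin \cite{GavazziMartin} recently used a fixed point argument of that kind for finite subgroups of certain virtual Artin groups. Our contribution is to observe that the elementary method of Tits replaces all the amalgam computations of \cite{NNS}.

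Section \ref{sec-prelim} fixes notation. In Section \ref{sec-KT}, we recover the presentation of $KT_n$ without the Reidemeister--Schreier method. Section \ref{sec-Sn} contains the averaging argument and the classification of homomorphisms $S_n\to VT_m$ (Theorem \ref{Sn-VTm}). In Section \ref{sec-VTn}, we prove the main theorem (Theorem \ref{main}) and apply it to automorphisms (Theorem \ref{aut}).

\section{Preliminaries}\label{sec-prelim}

For $n\ge2$, the group $VT_n$ has generators $s_i,\rho_i$, where $1\le i\le n-1$, and defining relations
\begin{align}
s_i^2=\rho_i^2&=1, \label{r1}\\
s_is_j=s_js_i,\quad \rho_i\rho_j=\rho_j\rho_i,\quad \rho_is_j&=s_j\rho_i && \text{for } |i-j|\ge2, \label{r2}\\
\rho_i\rho_{i+1}\rho_i&=\rho_{i+1}\rho_i\rho_{i+1} && \text{for } 1\le i\le n-2, \label{r3}\\
\rho_i\rho_{i+1}s_i&=s_{i+1}\rho_i\rho_{i+1} && \text{for } 1\le i\le n-2. \label{r4}
\end{align}
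By \eqref{r4}, a homomorphism on $VT_n$ is determined by its values on $s_1$ and the $\rho_i$.

Let $\tau_i=(i,i+1)\in S_n$. Permutations are composed from right to left. Define homomorphisms $\pi,\theta:VT_n\to S_n$ and $\lambda:S_n\to VT_n$ by
\[
\pi(s_i)=\pi(\rho_i)=\theta(\rho_i)=\tau_i,\qquad \theta(s_i)=1,\qquad \lambda(\tau_i)=\rho_i,
\]
and put $KT_n=\ker\theta$. For $k\in\mathbb{Z}$, define $\phi_k:VT_n\to VT_n$ by
\[
\phi_k(s_i)=(s_i\rho_i)^k\rho_i,\qquad \phi_k(\rho_i)=\rho_i .
\]
This respects the relations. Indeed, $\phi_k(s_i)$ is conjugate to $s_i$ or $\rho_i$ inside $\langle s_i,\rho_i\rangle$, and conjugation by $\rho_i\rho_{i+1}$ takes $s_i,\rho_i$ to $s_{i+1},\rho_{i+1}$. We have $\phi_j\phi_k=\phi_{jk}$, $\phi_0=\lambda\pi$ and $\phi_1=\id$, and we write $\zeta=\phi_{-1}$.

Two homomorphisms are \emph{conjugate} if they differ by an inner automorphism of the target. The centraliser of a subgroup $H$ in a group $G$ is written $\C_G(H)$.

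We use two standard facts about symmetric groups \cite[Chapters 3 and 7]{Rotman}. For $n\ge5$, every non-trivial normal subgroup of $S_n$ contains $A_n$. Every automorphism of $S_n$ is conjugate to the identity or, when $n=6$, to a fixed non-inner automorphism $\nu$. We take the same $\nu$ as \cite{BellingeriParis, NNS}, and need only its values
\begin{equation}\label{nu}
\nu(\tau_3)=(1,3)(2,4)(5,6),\qquad \nu(\tau_4)=(1,2)(3,5)(4,6).
\end{equation}
Finally, let $H_n=\langle\tau_3,\dots,\tau_{n-1}\rangle$ be the subgroup of $S_n$ fixing both $1$ and $2$. By \eqref{r2}, $s_1$ commutes with $\lambda(H_n)$. For $n\ge5$, the group $H_n\cong S_{n-2}$ has trivial centre, and so $\C_{S_n}(H_n)=\langle\tau_1\rangle$.

\section{Presentation of $KT_n$}\label{sec-KT}

Consider the set of symbols $\mathcal S=\{\alpha_{i,j}\mid 1\le i\ne j\le n\}$. Two different symbols are called \emph{adjacent} if they have an index in common, and \emph{disjoint} otherwise. Set
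\[
W_n=\langle\, \mathcal S \mid a^2=1 \text{ for all } a\in\mathcal S,\ ab=ba \text{ for disjoint } a,b\,\rangle ,
\]
and form $W_n\rtimes S_n$ using the action $\sigma\alpha_{i,j}\sigma^{-1}=\alpha_{\sigma(i),\sigma(j)}$. The next result is \cite[Theorem 3.3]{NNS}. We choose the generators in the way that is used for virtual Artin groups in \cite{BPT}.

\begin{theorem}\label{presentation}
For $n\ge2$, the assignment $s_i\mapsto\alpha_{i,i+1}$, $\rho_i\mapsto\tau_i$ defines an isomorphism $VT_n\to W_n\rtimes S_n$, which takes $KT_n$ onto $W_n$.
\end{theorem}

\begin{proof}
The assignment respects \eqref{r1}--\eqref{r4}, so it defines a homomorphism. We construct its inverse. For $i\ne j$, choose $\sigma\in S_n$ with $\sigma(1)=i$ and $\sigma(2)=j$, and put
\[
A_{i,j}=\lambda(\sigma)\,s_1\,\lambda(\sigma)^{-1}.
\]
The choice of $\sigma$ does not matter, because $s_1$ commutes with $\lambda(H_n)$. Hence conjugation by $\lambda(S_n)$ permutes the $A_{i,j}$ through their indices, and \eqref{r4} gives $A_{i,i+1}=s_i$ by induction on $i$. Clearly $A_{i,j}^2=1$. If $i,j,k,l$ are distinct, then the pair $(A_{i,j},A_{k,l})$ is conjugate to the commuting pair $(A_{1,2},A_{3,4})=(s_1,s_3)$. Thus $\alpha_{i,j}\mapsto A_{i,j}$, $\sigma\mapsto\lambda(\sigma)$ defines a homomorphism $W_n\rtimes S_n\to VT_n$. The two homomorphisms are inverse to each other on generators, and $\theta$ corresponds to the projection onto $S_n$.
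\end{proof}

From now on we identify $VT_n$ with $W_n\rtimes S_n$. Thus $KT_n=W_n$, $\rho_i=\tau_i$, and $\lambda$ is the inclusion. Killing all generators other than $\alpha_{1,2}$ and $\alpha_{2,1}$ maps $KT_n$ onto $\mathbb{Z}_2*\mathbb{Z}_2$, so $(s_1\rho_1)^2=\alpha_{1,2}\alpha_{2,1}$ has infinite order. Therefore
\[
D=\langle s_1,\rho_1\rangle=\langle\alpha_{1,2},\alpha_{2,1}\rangle\rtimes\langle\tau_1\rangle
\]
is an infinite dihedral group. Its involutions are the elements $(s_1\rho_1)^k\rho_1=\phi_k(s_1)$, where $k\in\mathbb{Z}$.

\section{Homomorphisms from $S_n$ to $VT_m$}\label{sec-Sn}

\subsection{Technical results}
Let $\ell$ be the word length on $KT_n$ with respect to $\mathcal S$. A \emph{descent} of $w\in KT_n$ is a generator $a\in\mathcal S$ with $\ell(aw)<\ell(w)$. Every $w\ne1$ has a descent.

Let $\mathbb{Z}^{\mathcal S}$ be the group of integer vectors $v=(v_a)_{a\in\mathcal S}$. Write $e$ for the vector with all coordinates equal to $1$, and put $h(v)=\sum_a v_a$. Let $\sigma\in S_n$ permute the coordinates by $(\sigma v)_{\sigma a\sigma^{-1}}=v_a$, and let $a\in\mathcal S$ act by
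\[
(av)_b=\begin{cases}
-v_a & \text{if } b=a,\\
v_b+2v_a & \text{if $b$ is adjacent to $a$},\\
v_b & \text{if $b$ is disjoint from $a$}.
\end{cases}
\]
Applying $a$ twice returns $v$. Disjoint generators $a,b$ act by commuting maps, since $av-v$ depends only on $v_a$, which $b$ does not change, and vice versa. The rule is also invariant under permutations of the indices. So we have a linear action of $VT_n$ on $\mathbb{Z}^{\mathcal S}$. Each generator is adjacent to $4n-7$ others, and hence
\begin{align}
(av)_a+(av)_b&=v_a+v_b \quad\text{for adjacent } a,b, \label{pair}\\
h(av)&=h(v)+8(n-2)\,v_a. \label{height}
\end{align}

\begin{lemma}\label{positivity}
Let $\mu\ge0$, let $v$ be a vector with all coordinates at least $\mu$, and let $w\in KT_n$. Then the following hold:
\begin{enumerate}
\item $(wv)_a\le-\mu$ if $a$ is a descent of $w$, and $(wv)_a\ge\mu$ otherwise,
\item $(wv)_a+(wv)_b\ge2\mu$ whenever $a$ and $b$ are adjacent.
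\end{enumerate}
\end{lemma}

\begin{proof}
We prove both assertions by induction on $\ell(w)$, the case $w=1$ being clear. Let $w\ne1$ and $y=wv$. If $b$ is a descent of $w$, then $bw$ is shorter than $w$ and does not have $b$ as a descent. The induction hypothesis for $by=(bw)v$, together with \eqref{pair}, gives
\[
y_b=-(by)_b\le-\mu\qquad\text{and}\qquad y_a+y_b=(by)_a+(by)_b\ge2\mu
\]
for every $a$ adjacent to $b$. This proves (1) for descents, and (2) for pairs containing a descent.

Now suppose that $a$ is not a descent of $w$, and pick a descent $b$. If $a$ and $b$ are adjacent, then $y_a\ge2\mu-y_b\ge\mu$. If they are disjoint, then they commute, and
\[
\ell(abw)=\ell(baw)\ge\ell(aw)-1\ge\ell(w)-1=\ell(bw).
\]
So $a$ is not a descent of $bw$, and $y_a=(by)_a\ge\mu$ by induction. This completes (1), which in turn gives (2) for pairs containing no descent.
\end{proof}

A \emph{matching} is a possibly empty set $T\subseteq\mathcal S$ of pairwise disjoint generators. In this case $\langle T\rangle$ is an elementary abelian $2$-group. Let $\Stab(T)$ be the setwise stabiliser of $T$ in $S_n$.

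\begin{lemma}\label{matching}
Let $T$ be a matching and $G\le\Stab(T)$. If $\alpha_{i,j}\in T$, then the $G$-orbits of $i$ and $j$ are distinct and have the same size. In particular, $T$ is empty if $G$ is transitive on $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
For $\sigma\in G$, the generator $\alpha_{\sigma(i),\sigma(j)}$ is equal to $\alpha_{i,j}$ or disjoint from it. Hence $\sigma(i)\ne j$, and $\sigma$ fixes $i$ if and only if it fixes $j$.
\end{proof}

\subsection{Main results}
We first describe finite subgroups, and then centralisers.

\begin{proposition}\label{finite}
For $n\ge3$, every finite subgroup $F$ of $VT_n$ is conjugate to a subgroup of $\langle T\rangle\rtimes\Stab(T)$ for some matching $T$.
\end{proposition}

\begin{proof}
The vector $u=\sum_{f\in F}fe$ is fixed by $F$. Since $S_n$ fixes $e$, every vector $v$ in the $VT_n$-orbit of $u$ is a non-empty sum of vectors $we$ with $w\in KT_n$. Lemma \ref{positivity}(2) therefore gives
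\begin{equation}\label{strict}
v_a+v_b>0\quad\text{for all adjacent } a,b.
\end{equation}
Summing over the pairs $\{\alpha_{i,j},\alpha_{j,i}\}$, we see that $h(v)$ is a positive integer. Choose $v=gu$ in the orbit with $h(v)$ as small as possible. By \eqref{height}, no coordinate of $v$ is negative. By \eqref{strict}, the set $T=\{a\in\mathcal S\mid v_a=0\}$ is a matching.

The group $gFg^{-1}$ fixes $v$. So it is enough to show that if $w\sigma v=v$ with $w\in KT_n$ and $\sigma\in S_n$, then $w\in\langle T\rangle$ and $\sigma\in\Stab(T)$. We use induction on $\ell(w)$. If $w=1$, then $\sigma$ fixes $v$ and so preserves $T$. Otherwise, let $a$ be a descent of $w$. Lemma \ref{positivity}(1), applied to $\sigma v$ with $\mu=0$, gives $v_a=(w\sigma v)_a\le0$. Hence $a\in T$ and $av=v$. Now $(aw)\sigma$ fixes $v$, and the induction hypothesis applies to it.
\end{proof}

\begin{proposition}\label{centraliser}
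The following hold:
\begin{enumerate}
\item If $G\le S_n$ is transitive on $\{1,\dots,n\}$, then $\C_{VT_n}(G)=\C_{S_n}(G)$.
\item If $n\ge4$, then $\C_{VT_n}(H_n)=\langle\alpha_{1,2},\alpha_{2,1}\rangle\rtimes\C_{S_n}(H_n)$. For $n\ge5$, this group is $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be any subgroup of $S_n$. An element $w\sigma$, with $w\in KT_n$ and $\sigma\in S_n$, centralises $G$ if and only if both $w$ and $\sigma$ do. Suppose that $w\ne1$ centralises $G$, and let $T$ be its non-empty set of descents. Conjugation by $S_n$ preserves $\ell$, so $G$ preserves $T$. Moreover, $T$ is a matching: by Lemma \ref{positivity}, adjacent descents $a,b$ would satisfy $2\le(we)_a+(we)_b\le-2$.

If $G$ is transitive, this contradicts Lemma \ref{matching}, and (1) follows. If $G=H_n$, whose orbits are $\{1\}$, $\{2\}$ and $\{3,\dots,n\}$, then the same lemma shows that any descent $a$ of $w$ is $\alpha_{1,2}$ or $\alpha_{2,1}$. Both of these centralise $H_n$, and hence so does the shorter element $aw$. By induction, $w\in\langle\alpha_{1,2},\alpha_{2,1}\rangle$, which proves (2).
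\end{proof}

\begin{theorem}\label{Sn-VTm}
Suppose that $n\ge5$ and $n\ge m\ge2$. Every homomorphism $S_n\to VT_m$ is conjugate to a homomorphism $\psi$ of one of the following types:
\begin{enumerate}
\item $\psi(\tau_1)=\dots=\psi(\tau_{n-1})$,
\item $n=m$ and $\psi=\lambda$,
\item $n=m=6$ and $\psi=\lambda\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi:S_n\to VT_m$ be a homomorphism.
\medskip

Case (1): $\theta\psi$ is not injective. Its kernel then contains $A_n$, so each $\psi(\tau_i\tau_{i+1})$ lies in $KT_m$ and has order dividing three. But $KT_m$ has no element of order three. This is clear for $KT_2=\mathbb{Z}_2*\mathbb{Z}_2$, and for $m\ge3$ Proposition \ref{finite} conjugates each finite subgroup of $KT_m$ into a $2$-group $\langle T\rangle$. Hence $\psi(\tau_i)=\psi(\tau_{i+1})$ for all $i$.
\medskip

Case (2): $\theta\psi$ is injective. Then $m=n$ and $\theta\psi$ is onto, and this remains true when $\psi$ is conjugated. By Proposition \ref{finite}, we may assume that $\psi(S_n)\le\langle T\rangle\rtimes\Stab(T)$ for a matching $T$. Applying $\theta$ gives $\Stab(T)=S_n$, so $T$ is empty by Lemma \ref{matching}. Thus $\psi$ maps $S_n$ isomorphically onto $S_n$. It is therefore conjugate to $\lambda$ or, when $n=6$, to $\lambda\nu$.
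\end{proof}

\section{Homomorphisms from $VT_n$ to $VT_m$}\label{sec-VTn}

We can now prove the theorem of Naik, Nanda and Singh.

\begin{theorem}\label{main}
Suppose that $n\ge 5$ and $n\ge m\ge 2$. Every homomorphism $VT_n\to VT_m$ is conjugate to a homomorphism $\phi$ of one of the following types:
\begin{enumerate}
\item $\phi$ has abelian image,
\item $n=m$, and $\phi=\lambda\theta$ or $\phi=\phi_k$ for some $k\in\mathbb{Z}$,
\item $n=m=6$, and $\phi=\lambda\nu\theta$ or $\phi=\lambda\nu\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugate the given homomorphism $\phi$ so that $\phi\lambda$ is of one of the three types in Theorem \ref{Sn-VTm}. Recall that $\phi$ is determined by $\phi\lambda$ and the element $z=\phi(s_1)$. This element satisfies $z^2=1$ and centralises $\phi(H_n)$.
\medskip

Case (1): All the $\phi(\rho_i)$ are equal. Then $\phi(\rho_i\rho_{i+1})=1$, so \eqref{r4} gives $\phi(s_i)=z$ for all $i$. The image is generated by the commuting elements $z$ and $\phi(\rho_3)$.
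\medskip

Case (2): $n=m$ and $\phi\lambda=\lambda$. By Proposition \ref{centraliser}(2), $z$ lies in the infinite dihedral group $D$. If $z=1$, then $\phi=\lambda\theta$. Otherwise $z=(s_1\rho_1)^k\rho_1$ for some $k$, and $\phi=\phi_k$.
\medskip

Case (3): $n=m=6$ and $\phi\lambda=\lambda\nu$. By \eqref{nu}, the group $\nu(H_6)$ is transitive on $\{1,\dots,6\}$. Proposition \ref{centraliser}(1) gives
\[
z\in\C_{S_6}(\nu(H_6))=\nu(\C_{S_6}(H_6))=\{1,\nu(\tau_1)\}.
\]
These two values give $\phi=\lambda\nu\theta$ and $\phi=\lambda\nu\pi$, respectively.
\end{proof}

The remaining classification in \cite{NNS} is a consequence.

\begin{corollary}
Suppose that $n\ge5$ and $n\ge m\ge2$, and that $\psi:VT_n\to S_m$ has non-abelian image. Then $n=m$, and $\psi$ is conjugate to $\theta$ or $\pi$ or, when $n=6$, to $\nu\theta$ or $\nu\pi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\lambda\psi$ and compose with $\theta$. Here $\theta\lambda=\id$, while $\theta\phi_k$ equals $\theta$ for odd $k$ and $\pi$ for even $k$.
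\end{proof}

We end with automorphisms. The following result is proved in \cite{NNS} for $n\ge5$, and the case $n=4$ is left open there.

\begin{theorem}\label{aut}
If $n\ge4$, then $\Aut(VT_n)=\Inn(VT_n)\rtimes\langle\zeta\rangle\cong VT_n\rtimes\mathbb{Z}_2$.
\end{theorem}

\begin{proof}
We first show that every automorphism $\phi$ is conjugate to some $\phi_k$. For $n\ge5$, this follows from Theorem \ref{main}, as the other maps listed there have abelian or finite image.

Let $n=4$. If $T$ is a non-empty matching, then by Lemma \ref{matching} every orbit of $\Stab(T)$ has at most two points, so $\langle T\rangle\rtimes\Stab(T)$ is a $2$-group. Hence Proposition \ref{finite} conjugates $\phi(S_4)$ onto $S_4$, and after a further conjugation $\phi$ fixes $S_4$ pointwise. Proposition \ref{centraliser}(2) gives $\C_{VT_4}(H_4)=D\times\langle\rho_3\rangle$, so $\phi(s_1)=x\rho_3^\varepsilon$ with $x\in D$ and $\varepsilon\in\{0,1\}$. Conjugating by $(1,3)(2,4)$, we get $\phi(s_3)=\rho_1^\varepsilon x'$ with $x'\in D'=\langle s_3,\rho_3\rangle$. The groups $D$ and $D'$ commute and have trivial centres, so they generate $D\times D'$. If $\varepsilon=1$, the relation $s_1s_3=s_3s_1$ forces $x$ to commute with $\rho_1$. Then $x\in\{1,\rho_1\}$ and $\phi$ has image $S_4$, which is impossible. So $\phi(s_1)$ is an involution in $D$, and $\phi=\phi_k$ for some $k$.

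Now let $n\ge4$ and suppose that $\phi_k$ is an automorphism. It fixes $H_n$ pointwise, so it maps $\C_{VT_n}(H_n)$ onto itself. This centraliser is $D$ or $D\times\langle\rho_3\rangle$. It follows that the subgroup $\phi_k(D)=\langle(s_1\rho_1)^k,\rho_1\rangle$ is all of $D$, whence $k=\pm1$.

Finally, $\C_{VT_n}(S_n)=1$ by Proposition \ref{centraliser}(1). So $VT_n$ has trivial centre, and the involution $\zeta$, which fixes $S_n$ pointwise, is not inner.
\end{proof}

\end{document}
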